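# EFX with high Nash welfare: Items can be donated in any order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caragiannis, Gravin, and Huang proved that, for additive valuations, a maximum Nash welfare allocation can be made envy-free up to any item (EFX) by donating items, at the cost of a factor of at most $2^{1-1/n}$ in Nash welfare. Their algorithm selects the donations by means of matchings between agents and bundles. We show that no selection is needed: one may donate any item that witnesses a violation of EFX, and repeat. A short envy-graph argument then gives their entire theorem, including the tight factor, the polynomial running time, Pareto-optimality, and the fact that each agent keeps a subset of her own bundle. The same procedure is $(1+6\sqrt{\varepsilon})$-efficient in large markets with parameter $\varepsilon$.

## 1 Introduction

When items are indivisible, some envy may be unavoidable, and fairness notions have to say how much of it is acceptable. EFX, introduced by Caragiannis et al. [3], accepts very little: an agent may prefer another agent's bundle to her own, but not after any one item has been taken out of it. Efficiency is commonly measured by the Nash welfare, the geometric mean of the agents' values.

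The two goals can conflict. Consider three agents with the following additive values for five items.

| | $a$ | $b$ | $c$ | $d$ | $e$ |
|---|---|---|---|---|---|
| Ann | 3 | 4 | 0 | 0 | 0 |
| Ben | 0 | 4 | 2 | 5 | 0 |
| Cleo | 0 | 0 | 0 | 5 | 2 |

The Nash welfare is maximized by giving $\{a\}$ to Ann, $\{b,c\}$ to Ben, and $\{d,e\}$ to Cleo. This is not EFX, because Ann prefers Ben's bundle even without $c$.

**Donation of items.** The obvious remedy is to give $c$ to charity. But Ben is now poorer, and he prefers Cleo's bundle even without $e$. So $e$ is donated too. In a larger instance, such a cascade might seem able to consume almost everything. Caragiannis, Gravin, and Huang [2] showed that a suitable choice of donations preserves at least half of the Nash welfare. We ask:

> Does it matter how the donated items are chosen?

**Our results.** For this guarantee, it does not. Start from a maximum Nash welfare allocation and, as long as some bundle would be envied even without one of its items, donate that item. We prove that every execution has all the properties in the main theorem of [2] (Theorem 2 there). The output is EFX, it is Pareto-optimal for the remaining items, every agent keeps a subset of her initial bundle, and the Nash welfare drops by a factor of at most $2^{1-1/n}$. This factor is shown to be tight in [2]. We also shorten the large market analysis of [2] and improve its bound from $1+8\sqrt\varepsilon$ to $1+6\sqrt\varepsilon$.

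**Techniques.** Bundles never change hands, so no agent's value ever rises. Consequently, a bundle that has lost an item stays envied. Optimality rules out envy cycles, so tracing envy backwards from any agent leads to an agent who has lost nothing. Passing the remaining bundles along this path would double the value of the latter agent. Optimality then limits the loss of the former to one half.

The transfer along a path is due to [2], as are the arguments for Pareto-optimality and against cycles. Our contribution is to obtain the path without a matching. We replace their invariant, that all bundles which have lost items can be *simultaneously matched* to agents who find them EFX-acceptable, by the observation that each such bundle is *envied by someone*.

**Significance.** This change removes the EFX feasibility graph, the matching with three levels of priorities, the robust demand rule, the induction showing that the matching exists, and the separate argument that some bundle stays intact. What remains is a single loop and three short lemmas, which use no outside result.

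### 1.1 Related work

**Proofs based on matchings.** The closest work after [2] is by Feldman, Mauras, and Ponitka [5], who extend the result to approximate EFX. They describe the algorithm more directly, without the feasibility graph, and theirs is the simplest earlier treatment that we know. It still maintains a partial matching in which agents displace one another, still chooses donations by robust demand, and needs invariants for the matching and a case analysis. Garg et al. [6] use a related algorithm to obtain $1/2$-EFX for subadditive valuations.

**Proofs that build an allocation.** Barman and Suzuki [1] start from empty bundles and prove that a partial EFX allocation with half of the optimal Nash welfare exists even for subadditive valuations. Lim and Teh [7] adapt this method to constrained settings. These results cover more general models. For exact EFX, however, they are existence statements with factor $2$, and they do not assert Pareto-optimality or that agents keep parts of their own bundles.

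**Other related papers.** The envy graph, and the use of acyclicity to find an unenvied agent, go back to Lipton et al. [8]. Shrinking a set while it remains envied is the idea behind the minimal envied subsets of Chaudhury et al. [4]. They hand the shrunken set to an envious agent, whereas we leave it with its owner. Their Nash welfare guarantee uses [2] as a black box.

### 1.2 Roadmap

Section 2 fixes notation. Section 3 proves the main theorem and then shows that the algorithm of [2] is a special case of ours. Section 4 treats large markets, and Section 5 discusses the scope of the argument.

## 2 Preliminaries

There are $n$ agents and a set $\mathcal M$ of $m$ items. Agent $i\in[n]$ has a value $v_i(g)\ge 0$ for each item $g$, and $v_i(S)=\sum_{g\in S}v_i(g)$. An *allocation* $\mathbf Y=(Y_1,\dots,Y_n)$ of a set $S\subseteq\mathcal M$ is an ordered partition of $S$ into possibly empty bundles. Its *Nash welfare* is
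$$\mathrm{NW}(\mathbf Y)=\Big(\prod_{i\in[n]}v_i(Y_i)\Big)^{1/n}.$$
We write $\mathrm{opt}$ for the largest Nash welfare of an allocation of $\mathcal M$. An allocation $\mathbf Y$ of $S$ is

- *EFX* if $v_i(Y_i)\ge v_i(Y_j\setminus\{g\})$ for all agents $i,j$ and all $g\in Y_j$;
- *$\alpha$-efficient* if $\alpha\cdot\mathrm{NW}(\mathbf Y)\ge\mathrm{opt}$;
- *Pareto-optimal* if no allocation of $S$ is at least as good for every agent and strictly better for some agent.

Agent $i$ *envies* agent $j$ in $\mathbf Y$, written $i\to j$, if $v_i(Y_j)>v_i(Y_i)$. These arcs form the *envy graph* of $\mathbf Y$.

Throughout, $\mathbf X$ is an allocation of $\mathcal M$ with $\mathrm{NW}(\mathbf X)=\mathrm{opt}$.

## 3 Main algorithm

The algorithm donates items until EFX holds. The choice of $i,j,g$ in Line 3 is arbitrary.

> **Algorithm 1.** *Input:* a maximum Nash welfare allocation $\mathbf X$.
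>
> 1. If $\mathrm{NW}(\mathbf X)=0$, return $(\emptyset,\dots,\emptyset)$.
> 2. Set $\mathbf Y\gets\mathbf X$.
> 3. While there are agents $i,j$ and an item $g\in Y_j$ with $v_i(Y_j\setminus\{g\})>v_i(Y_i)$, set $Y_j\gets Y_j\setminus\{g\}$.
> 4. Return $\mathbf Y$.

In the three lemmas we assume $\mathrm{opt}>0$. Then $v_i(X_i)>0$ for every $i$. Also, $\mathbf X$ is Pareto-optimal, since a Pareto improvement would raise its Nash welfare. Borrowing a term from [2], we call agent $j$ and her bundle *touched* if $Y_j\ne X_j$.

**Lemma 1.** *In the output $\mathbf Y$, every touched agent is envied.*

*Proof.* Right after the last donation from $Y_j$, the agent $i$ chosen in that step has $v_i(Y_j)>v_i(Y_i)$. From then on, $Y_j$ does not change and $Y_i$ can only shrink. ∎

**Lemma 2.** *Every allocation $\mathbf Y$ with $Y_i\subseteq X_i$ for all $i$ is Pareto-optimal and has an acyclic envy graph.*

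*Proof.* If an allocation $\mathbf Y'$ of the same items were a Pareto improvement on $\mathbf Y$, then by additivity the bundles $Y'_i\cup(X_i\setminus Y_i)$ would be a Pareto improvement on $\mathbf X$. An envy cycle would give such a $\mathbf Y'$: each agent on the cycle takes the bundle of the next one. ∎

**Lemma 3.** *In the output $\mathbf Y$, some agent is untouched, and $v_j(Y_j)\ge\frac12v_j(X_j)$ for every agent $j$.*

*Proof.* Start at any agent $j$. While the current agent is touched, move to an agent who envies her, which is possible by Lemma 1. By Lemma 2 no agent is visited twice, so we reach an untouched agent. This proves the first assertion.

The second assertion is trivial if $j$ is untouched. Otherwise, we have found a path
$$j_0\to j_1\to\dots\to j_k=j\qquad\text{with }k\ge1\text{ and }Y_{j_0}=X_{j_0}.$$
Form an allocation $\widehat{\mathbf X}$ from $\mathbf X$ by transferring the items of $Y_{j_t}$ from $j_t$ to $j_{t-1}$, for $t=1,\dots,k$.

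- Agent $j_0$ keeps $X_{j_0}$ and gains a set that she prefers to $Y_{j_0}=X_{j_0}$, so her value at least doubles.
- Each agent $j_t$ with $0<t<k$ exchanges $Y_{j_t}$ for a set that she prefers.
- Agent $j$ is left with $X_j\setminus Y_j$.

No other agent is affected. Since $\mathbf X$ is optimal,
$$1\ \ge\ \prod_{i\in[n]}\frac{v_i(\widehat X_i)}{v_i(X_i)}\ \ge\ 2\left(1-\frac{v_j(Y_j)}{v_j(X_j)}\right),$$
which gives $v_j(Y_j)\ge\frac12v_j(X_j)$. ∎

The main theorem of [2] follows.

**Theorem 1.** *From a maximum Nash welfare allocation $\mathbf X$, every execution of Algorithm 1 produces, in polynomial time, an allocation $\mathbf Y$ with $Y_i\subseteq X_i$ for all $i$ that is EFX, $2^{1-1/n}$-efficient, and Pareto-optimal among the allocations of $\bigcup_iY_i$.*

*Proof.* If $\mathrm{opt}=0$, the empty allocation has all these properties, so let $\mathrm{opt}>0$. There are at most $m$ donations, and the test in Line 3 takes $O(nm)$ arithmetic operations. Bundles only shrink, and the loop stops exactly when $\mathbf Y$ is EFX. Lemma 2 gives Pareto-optimality. By Lemma 3, one agent keeps all of her value and the others keep at least half, so $\mathrm{NW}(\mathbf Y)^n\ge2^{-(n-1)}\,\mathrm{opt}^n$. ∎

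**Remark (the original algorithm).** The proof is now complete. For $\mathrm{opt}>0$, it also covers the particular algorithm of [2], because that algorithm is one execution of Algorithm 1.

To see this, let $r_i=\max_{j,\,g\in Y_j}v_i(Y_j\setminus\{g\})$ for the current bundles. The algorithm of [2] joins agent $i$ to bundle $Y_j$ if $v_i(Y_j)\ge r_i$ and either $i=j$ or $i\to j$. Among the matchings that cover all touched bundles, it takes one with the most edges of the form $(i,Y_i)$, breaking ties by size. If the matching is perfect, it is returned. Otherwise, the algorithm picks an unmatched agent $i$ and donates an item $g\in Y_j$ that attains $r_i$.

This agent is not joined to $Y_i$, since assigning $Y_i$ to her would improve the matching. Hence $r_i>v_i(Y_i)$, and Line 3 permits the donation. Afterwards, $i$ is joined to $Y_j$, and the edges at all other bundles survive. Assigning $Y_j$ to $i$ therefore gives a matching that covers all touched bundles, so the next round is well defined. Finally, by Lemma 2 a perfect matching must give every agent her own bundle. Then $v_i(Y_i)\ge r_i$ for all $i$, and Algorithm 1 stops with the same output.

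## 4 Large markets

When individual items are small, the same envy path gives a stronger bound. As in [2], we transfer greedily chosen parts of the bundles, in amounts that rise at the start of the path and fall at its end. An explicit choice of these amounts lets us avoid their majorization argument.

**Theorem 2.** *Let $\mathrm{opt}>0$, and suppose that $v_i(g)\le\varepsilon\,v_i(X_i)$ for every agent $i$ and every $g\in X_i$. Then the output of Algorithm 1 satisfies $v_i(X_i)\le(1+6\sqrt\varepsilon)\,v_i(Y_i)$ for all $i$. In particular, it is $(1+6\sqrt\varepsilon)$-efficient.*

*Proof.* By Lemma 3, we may assume $\varepsilon\le1/4$. Rescale the valuations so that $v_i(Y_i)=1$, and put $u_i=v_i(X_i)\in[1,2]$. Each item of $Y_i$ is then worth at most $\eta=2\varepsilon$ to agent $i$. Fix a touched agent, and rename the agents so that her path in the proof of Lemma 3 is $0\to1\to\dots\to k$. We have $u_0=1$ and must bound $u_k$.

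For $1\le i\le k$, list the items of $Y_i$ in non-increasing order of $v_{i-1}(g)/v_i(g)$, placing those with $v_i(g)=0$ first. Call $v_i(R)$ the *size* of a prefix $R$ of this list. By the choice of order, a prefix of size $x$ has $v_{i-1}(R)\ge x\,v_{i-1}(Y_i)\ge x$.

Starting from $\mathbf X$, transfer a prefix of size $x_i$ from agent $i$ to agent $i-1$, for each $i=1,\dots,k$. Put $x_0=x_{k+1}=0$ and $d_i=x_{i+1}-x_i$. Agent $i$ now has value at least $w_i=u_i+d_i\ge0$. By optimality, every choice of prefixes satisfies
$$\prod_{i=0}^kw_i\le\prod_{i=0}^ku_i.\tag{1}$$

First, transfer only the shortest prefix of $Y_i$ that has positive size $x$, so that $x\le\eta$. Then (1) gives $(u_{i-1}+x)(u_i-x)\le u_{i-1}u_i$, and hence
$$u_i-u_{i-1}\le\eta\qquad(1\le i\le k).\tag{2}$$

Next, let $\ell=\lfloor1/\sqrt\varepsilon\rfloor$ and $\Delta=\ell\eta+1/\ell$. We have $\eta\le1/\ell$. Moreover, $t=\ell\sqrt\varepsilon$ lies in $[\frac12,1]$, so $\Delta=(2t+1/t)\sqrt\varepsilon\le3\sqrt\varepsilon$. It suffices to prove $u_k\le1+2\Delta$.

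Suppose instead that $u_k>1+2\Delta$. Then $k>2\ell$ by (2). From each $Y_i$, transfer the shortest prefix of size at least
$$\tau_i=\min\{i,\ \ell,\ k+1-i\}/\ell.$$
For $0\le i\le k+1$ we have $\tau_i\le x_i<\tau_i+\eta$, and $x_i=1$ whenever $\tau_i=1$. Together with (2), this gives the following.

- If $i<\ell$, then $0<d_i<1/\ell+\eta$ and $u_i\le1+(\ell-1)\eta$, so $w_i<1+\Delta$.
- If $\ell\le i\le k-\ell$, then $d_i=0$.
- If $i>k-\ell$, then $0<-d_i<1/\ell+\eta$ and $u_i\ge u_k-(\ell-1)\eta$, so $w_i>u_k-\Delta>1+\Delta$.

In particular, all $w_i$ are positive. Using $\ln z\ge1-1/z$, we get
$$\sum_{i=0}^k\ln\frac{w_i}{u_i}\ \ge\ \sum_{i=0}^k\frac{d_i}{w_i}\ >\ \sum_{i=0}^k\frac{d_i}{1+\Delta}\ =\ 0,$$
which contradicts (1). ∎

## 5 Discussion and Open Problems

The argument adapts directly to $\alpha$-EFX for $0<\alpha\le1$, which requires only $v_i(Y_i)\ge\alpha\,v_i(Y_j\setminus\{g\})$. Let Line 3 react only to violations of this inequality. Every touched agent $j$ then has an incoming arc with $\alpha\,v_i(Y_j)>v_i(Y_i)$. Along a path of such arcs, the transfer in Lemma 3 multiplies the first agent's value by at least $1+1/\alpha$, so every agent keeps at least a $1/(1+\alpha)$ fraction of her value. This is the tradeoff of Feldman, Mauras, and Ponitka [5] for partial allocations, without their additional guarantee of envy-freeness up to one item.

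Like the theorem that it establishes, our proof requires an optimal input. A separate result of [2] handles approximately optimal inputs with a second algorithm, and we have not reproved it. For such inputs the envy graph may have cycles. Resolving a cycle raises some agents' values, which can destroy the envy that Lemma 1 relies on. It would be interesting to find an equally simple polynomial-time procedure for that setting.
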